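# Contracting over persistent information without commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** An informed principal advises an agent who acts repeatedly. The state never changes, there are no transfers, and neither party can commit. We determine the least equilibrium loss when the conflict of interest $b$ is small, for general smooth preferences and priors in any dimension. With one decision, the loss is at least of order $b$. With two or more decisions and a mediator, the agent's least loss is asymptotically $2/(1-H)$ times his loss under optimal delegation, and so is of order $b^2$. Here $H$ is the sum of the squared weights of the decisions. With discount factor $\delta$, the ratio is $1+1/\delta$. Unmediated talk attains the order $b^2$ when the state lies in a bounded interval, and attains the exact constant in a class of quadratic models. We also solve the problem in which the principal can commit.

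## 1. Introduction

We study a relationship in which a principal (she) knows a fixed state and an agent (he) takes a decision in every period. She can influence him only through what she tells him, and when. Zhao, Mezzetti, Renou and Tomala (2024) ask how information is best used as an incentive in such a relationship. They give a complete answer for two states, a principal who values a single action, and full commitment. We ask the same question when the principal cannot commit, and so may lie. The game is then the repeated Crawford and Sobel (1982) game with a persistent state.

Two sets of constraints now interact. The agent must be willing to obey after every history, and the principal must prefer her own stream of actions to that of every other type. Equilibria can pool distant types and separate them later, and to our knowledge the best one has not been determined even in the uniform–quadratic case. We solve the problem to leading order in the conflict $b$.

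Table 1 shows the answer. Its unit is $Kb^2$, the agent's loss, to leading order, from letting the principal choose all the actions. The prior and the preferences enter only through $K$. The horizon enters only through $H$, the sum of the squared weights of the periods.

| Who can commit | Objective | Least loss | With discount factor $\delta$ |
|---|---|---|---|
| The agent (delegation) | agent's loss | $1$ | $1$ |
| The principal | principal's loss | $(1+H)/2$ | $1/(1+\delta)$ |
| Neither (mediated talk) | agent's loss | $2/(1-H)$ | $1+1/\delta$ |
| Neither (mediated talk) | principal's loss | $(1+H)/(1-H)$ | $1/\delta$ |

*Table 1. Least losses as $b\to0$, in units of $Kb^2$.*

First, repetition changes the order of magnitude of the loss. If the agent acts once, or acts myopically, every form of communication leaves a loss of order at least $b$. A single repetition brings it down to order $b^2$.

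Second, the value of the agent's commitment is a universal factor. It equals $4$ with two equally important decisions and falls to $2$, not to $1$, as the players become patient.

Third, optimality pins down the dynamics. With discounting, the agent's action in period $t$ is shifted on average by $(1+\delta)\delta^{t-1}$ times the principal's bias. He starts by going *beyond* her ideal action and then drifts back to his own.

Finally, the mediator can often be removed. On a bounded interval, monotone partition equilibria already achieve order $b^2$. In quadratic models, unmediated talk achieves the exact constant if there are no more decisions than dimensions. With one public coin toss, it also does so for two decisions on the real line. We do not determine the exact unmediated constant in the remaining cases.

**Related literature.** The closest papers are Zhao et al. (2024), Ball (2023), and Golosov, Skreta, Tsyvinski and Wilson (2014). The first two assume commitment. Ball solves a Gaussian–quadratic model with an evolving state, in which the sender pays for biased actions by reducing the receiver's posterior variance. Proposition 1 extends his accounting to general losses, and the commitment row of Table 1 extends his solution, specialized to a constant state. Our main contribution is the case without commitment.

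Golosov et al. introduce repeated cheap talk with a fixed state. They construct fully revealing equilibria, and they show that making future disclosure conditional on past actions improves incentives. We use this trigger idea throughout. What we add is a bound on all equilibria and a policy that attains it. The preprint *Coasian delegation* (2026) considers monotone Markov equilibria of the infinite-horizon game. In Alonso and Matouschek (2007), Renault, Solan and Vieille (2013), and Margaria and Smolin (2018), the state keeps changing, so the sender's information is renewed.

For one decision, Goltsman, Hörner, Pavlov and Squintani (2009) find the optimal mediator in the uniform–quadratic model. The loss is $b(1-b)/3$. Dilmé (2022) studies one-shot talk with a small conflict, and Dessein (2002) compares talk with delegation. Our mediator adds noise, as in Blume, Board and Kawamura (2007), but the noise serves a different purpose: its later correction is the agent's reward. Our unmediated equilibria use directions of agreement, as in Battaglini (2002), and a public lottery between two messages, as in Krishna and Morgan (2004).

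## 2. The problem

There are periods $t=1,\dots,T$, with $2\le T\le\infty$. Both players give period $t$ the weight $w_t>0$, where $\sum_t w_t=1$. Let
$$W_t=\sum_{i\ge t}w_i,\qquad H=\sum_t w_t^2,\qquad S=\sum_t w_tW_{t+1}=\frac{1-H}{2}.$$
Discounting corresponds to $w_t=(1-\delta)\delta^{t-1}$ and $H=(1-\delta)/(1+\delta)$.

The state $\theta$ is drawn once from an open set $\Theta\subseteq\mathbb R^d$. Its law $F$ has a finite second moment and a positive, locally Lipschitz density $f$. In each period the agent receives a signal and publicly chooses $a_t\in\mathbb R^d$. He learns only from the signals.

Write $x=a-\theta$. The per-period losses of the agent and the principal are
$$c(a,\theta)=\tfrac12x^\top Q(x,\theta)x,\qquad c^b(a,\theta)=c(a,\theta)-b\,x\cdot h(x,\theta),$$
where $b>0$. The maps $Q$ and $h$ are smooth on $\mathbb R^d\times\mathbb R^d$ and are bounded, as is each of their derivatives. The matrix $Q$ is symmetric, and $Q\succeq\kappa I$ for some $\kappa>0$. Define
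$$Q_0(\theta)=Q(0,\theta),\quad k(\theta)=Q_0(\theta)^{-1}h(0,\theta),\quad q=\tfrac12k^\top Q_0k,\quad K=\mathbb E\,q(\theta).$$
The agent's ideal action is $\theta$, and the principal's is $\theta+bk(\theta)+O(b^2)$. We assume $K>0$.

In the *quadratic model*, the losses are $|a-\theta|^2$ and, up to a constant, $|a-\theta-b\mathbf e|^2$, where $\mathbf e$ is the first basis vector. There $K=1$.

An *outcome* is a joint law of $\theta$ and $(a_t)_t$. We measure each player's loss relative to that player's ideal action:
$$L=\sum_t w_t\,\mathbb E\,c(a_t,\theta),\qquad R=\sum_t w_t\,\mathbb E\big[c^b(a_t,\theta)-\min_a c^b(a,\theta)\big].$$

A *contract* draws each period's signal as a function of a report $r\in\Theta$, past draws and past actions. We compare four regimes.

- *Commitment.* The contract is run with $r=\theta$, and the agent best replies. The infimum of $R$ is $R_{\rm com}(b)$.
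- *Mediation.* The principal learns $\theta$ and privately chooses $r$. A mediator runs the contract. The infima of $L$ and $R$ over contracts and Nash equilibria are $L_{\rm med}(b)$ and $R_{\rm med}(b)$.
- *Plain talk.* In each period the principal sends the agent a message of her choice. The infimum of $L$ over perfect Bayesian equilibria is $L_{\rm talk}(b)$.
- *Delegation.* The agent commits to a random sequence of actions as a function of her report. The infimum of $L$ is $L_{\rm del}(b)$.

Two comments are in order. First, the form of the losses is mild. By Taylor's theorem, every smooth loss with a nondegenerate minimum at $a=\theta$, and every smooth perturbation of it, has this form locally, up to a function of $\theta$.

Second, our lower bounds do not depend on the protocol. Call an outcome *obedient* if
$$\sum_{i\ge t}w_i\,\mathbb E\,c(a_i,\theta)\le W_t\,\mathbb E\,c(\phi(a_t),\theta)\tag{1}$$
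for every $t$ and every measurable $\phi$. This says that the agent does not gain by playing $\phi(a_t)$ from period $t$ onward. It implies $L<\infty$.

Let $J(\theta',\theta)$ be the expectation of $\sum_t w_tc^b(a_t,\theta)$ when the actions follow their conditional law given $\theta'$. Call an outcome *truthful* if $J(\theta,\theta)\le J(\theta',\theta)$ for all $\theta,\theta'$ in a set of probability one.

Commitment outcomes are obedient, and delegation outcomes are truthful. Any Nash equilibrium of any cheap-talk protocol, with or without a mediator and with any number of rounds, yields an outcome that is both.

## 3. Optimal contracts

We first turn each constraint into a restriction on average actions. We then construct a policy that meets both restrictions at least cost.

### 3.1. Two restrictions

Let $x_t=a_t-\theta$ and $\bar x=\sum_t w_tx_t$. For random vectors $X,Y$, put
$$\langle X,Y\rangle=\tfrac12\mathbb E[X^\top Q_0(\theta)Y].$$
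Inside these brackets a vector field $g$ stands for $g(\theta)$, so that $K=\langle k,k\rangle$. The letter $C$ denotes constants that do not depend on $b$ or on the outcome.

If $g$ is bounded and Lipschitz and $|\eta|\le1$, then (Appendix A.1)
$$\mathbb E\,c(a_t,\theta)-\mathbb E\,c(a_t-\eta g(a_t),\theta)=2\eta\langle g,x_t\rangle-\eta^2\langle g,g\rangle+O\big(|\eta|(\mathbb E|x_t|^2+\eta^2)\big).\tag{2}$$

**Proposition 1.** *Let $(g_t)_t$ be vector fields with a common bound and a common Lipschitz constant. There is $C$ such that every obedient outcome satisfies, for all $|\eta|\le 1$,*
$$L\ge\sum_t w_t\big[2\eta\langle g_t,x_t\rangle-\eta^2W_{t+1}\langle g_t,g_t\rangle\big]-C|\eta|(L+\eta^2).\tag{3}$$
*Every outcome with $L<\infty$, obedient or not, satisfies (3) with $1$ in place of $W_{t+1}$.*

*Proof.* Let $U_t=W_t^{-1}\sum_{i\ge t}w_i\mathbb E\,c(a_i,\theta)$. Then $U_1=L$ and $U_t\ge0$. For $t<T$,
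$$U_t-U_{t+1}=\frac{w_t}{W_{t+1}}\big[\mathbb E\,c(a_t,\theta)-U_t\big].$$
Bound the last $U_t$ by (1) with $\phi(a)=a-\eta W_{t+1}g_t(a)$, and apply (2). This gives
$$U_t-U_{t+1}\ge w_t\big[2\eta\langle g_t,x_t\rangle-\eta^2W_{t+1}\langle g_t,g_t\rangle-C|\eta|(\mathbb E|x_t|^2+\eta^2)\big].\tag{4}$$
If $T<\infty$, then (1) says that the left side of (2) is nonpositive at $t=T$. Dividing by $\eta$ and letting $\eta\to0$ from both sides yields
$$|\langle g_T,x_T\rangle|\le C\,\mathbb E|x_T|^2.\tag{5}$$
Hence (4) also holds at $t=T$, with $U_{T+1}=0$. Now sum (4) over $t$ and use $\sum_t w_t\mathbb E|x_t|^2\le2L/\kappa$.

For the last claim, use $c\ge0$ in (2), multiply by $w_t$ and sum. ∎

**Proposition 2.** *For every smooth vector field $\psi$ with compact support in $\Theta$, there is $C$ such that every truthful outcome with $L<\infty$ and $b\le1$ satisfies*
$$|\langle\psi/f,\ \bar x-bk\rangle|\le C(L+b^2).\tag{6}$$
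*Consequently, along truthful outcomes with $L=O(b^2)$, we have $\langle k,\bar x\rangle=Kb+o(b)$.*

Thus the principal reveals precise information only if, on average over time, the agent concedes her entire bias.

A myopic agent does not concede it. If he plays a static best reply in every period, then (5) holds in every period. Choose $g=\psi/f$ with $\langle g,k\rangle>0$. Then (5) and (6) give $b\le C(L+b^2)$, so $L$ is at least of order $b$.

### 3.2. An optimal policy

The mediator almost always passes on the report. With probability of order $b^2$ it passes on a *decoy* instead, and retracts it at a random date if the agent has obeyed until then. The agent accepts biased recommendations so as not to miss a retraction.

Fix a finite $N$ with $2\le N\le T$, a scale $B>0$ and a slack $\nu>0$. Let $S_N=\sum_{t<N}w_tW_{t+1}$. For $t<N$, put
$$\lambda_t=\frac{W_{t+1}}{S_N},\qquad v_t(s)=\sum_{i=t}^{N-1}\frac{w_i}{W_{i+1}}\big(B^2\lambda_i^2q(s)+\nu\big),$$
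and let $v_N=0$. Note that $\sum_{t<N}w_t\lambda_t=1$.

Let $\bar c(a)=\mathbb E\,c(a,\theta)$, which is bounded away from zero, and define
$$\mu_t(s)=\frac{b^2v_t(s)}{\bar c(s)},\qquad\varepsilon_t=\int\mu_t\,dF=O(b^2).$$
Given shifts $X_t(s,\xi)\in\mathbb R^d$, the policy is as follows.

1. With probability $1-\varepsilon_1$, set $s=r$ and $\tau=N$. Otherwise draw a decoy $s$ and a date $\tau\in\{2,\dots,N\}$, independently of $r$. The unconditional probability of a decoy in $ds$ with $\tau>t$ is $\mu_t(s)F(ds)$.
2. In period 1, announce $s$ and an independent fair sign $\xi\in\{-1,1\}$.
3. In each period $t<\tau$, recommend $s+bX_t(s,\xi)$.
4. In period $\tau$, disclose $r$. Recommend $r$ from then on.
5. If the agent ever disobeys, send no further information.

**Proposition 3.** *Let $C_N=\sum_{t<N}w_t/W_{t+1}$. The following holds for all small $b$.*

(i) *If $r=\theta$ and $X_t(s,\xi)=B\lambda_tk(s)$, then obeying is a best reply, $\langle k,\bar x\rangle=BKb+O(b^2)$, and*
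$$L\le(B^2K/S_N+C_N\nu)\,b^2.\tag{7}$$

(ii) *If $B=1$, there are shifts for which truthful reporting and obedience form an equilibrium and (7) holds.*

The equilibrium in (ii) is exact. Its shifts are close to $\lambda_tk$, and the sign $\xi$ serves only to adjust the principal's incentives.

### 3.3. Optimality

We can now state the main result.

**Theorem 1.** *As $b\to0$,*
$$\frac{L_{\rm del}(b)}{Kb^2}\to1,\qquad\frac{R_{\rm com}(b)}{Kb^2}\to\frac{1+H}{2},$$
$$\frac{L_{\rm med}(b)}{Kb^2}\to\frac{2}{1-H},\qquad\frac{R_{\rm med}(b)}{Kb^2}\to\frac{1+H}{1-H}.$$
*One family of equilibria attains both of the last two limits. No family of obedient and truthful outcomes does better for either player.*

*Proof.* Appendix A.1 shows that
$$R=L-2b\langle k,\bar x\rangle+Kb^2+O(bL+b^3),\qquad R\ge L/2-Cb^2.\tag{8}$$
For all the lower bounds we may therefore assume $L=O(b^2)$. We apply Proposition 1 with $\eta=b$.

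*Delegation.* Take $g_t=k$ in the last claim of Proposition 1. With Proposition 2, this gives $L\ge Kb^2-o(b^2)$. Letting the principal choose her ideal action attains the bound.

*Commitment.* With $g_t=k$, (3) gives $L-2b\langle k,\bar x\rangle\ge-SKb^2-O(b^3)$. By (8), $R\ge(1-S)Kb^2-O(b^3)$. Conversely, Proposition 3(i) with $B=S_N$ gives
$$R\le\big((1-S_N)K+C_N\nu\big)b^2+O(b^3).$$
Let $b\to0$, then $\nu\to0$, then $N\to T$. Finally, $1-S=(1+H)/2$.

*No commitment.* With $g_t=k/S$, (3) and Proposition 2 give
$$L\ge\frac{2b}{S}\langle k,\bar x\rangle-\frac{Kb^2}{S}-O(b^3)=\frac{Kb^2}{S}-o(b^2).$$
Proposition 3(ii) attains this bound, with the same order of limits. By (8) and Proposition 2, $R=L-Kb^2+o(b^2)$ along truthful outcomes. The claims follow, since $1/S=2/(1-H)$. ∎

### 3.4. Doing without the mediator

The gain from repetition already appears in simple partition equilibria.

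***Example 1.*** Take the quadratic model with $\theta$ uniform on $(0,1)$ and two equally weighted periods. Divide $(0,1)$ into $n$ cells of length $\eta=1/n$.

In period 1 the principal names her cell, and the agent plays its midpoint plus $2b$. If he does so, she tells him in period 2 whether the state is in the lower part of the cell, of length $\eta/2-2b$, or in the upper part. He then plays the midpoint of that part. Otherwise she babbles.

The type between the two parts of a cell is indifferent, as in Crawford and Sobel. So is the type between two cells, because
$$(\eta/2-b)^2+(\eta/4+2b)^2=(\eta/2+b)^2+(\eta/4-2b)^2.$$
The concession of $2b$ thus removes the need for cells to grow from left to right.

The concession costs the agent $4b^2$, and the second message lowers his variance by $\eta^2/16-b^2$. He obeys if $\eta^2\ge80b^2$, and then $L\le\eta^2/12$. For $b=0.01$ and $n=11$, his loss is below $0.0007$. The best one-shot mediator gives $0.0033$.

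The construction does not depend on the functional forms.

**Theorem 2.** *Let $\Theta=(0,1)$, and let $f$ extend to a positive continuous function on $[0,1]$. There is $C$ such that, for all small $b$,*
$$\Big(\frac{2}{1-H}-o(1)\Big)Kb^2\le L_{\rm talk}(b)\le Cb^2.$$
*The upper bound is achieved by pure-strategy monotone partition equilibria.*

In the quadratic model, unmediated talk can also reach the constant of Theorem 1.

**Theorem 3.** *Consider the quadratic model, with $\Theta$ a product of open intervals and $\log f$ Lipschitz. Group the periods into $N\ge2$ consecutive blocks with weights $\omega_1,\dots,\omega_N>0$. There are perfect Bayesian equilibria with*
$$\limsup_{b\to0}\frac{L}{b^2}\le\frac{2}{1-\sum_j\omega_j^2}$$
*in each of the following cases:*

(i) *$N\le d$, with plain talk;*

(ii) *$N=2$ and $\Theta=\mathbb R$, if in period 1 the principal sends two messages separated by a public coin toss.*

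*In particular, the mediated optimum is asymptotically attained without a mediator if $T\le d$, and in case (ii) if $T=2$.*

As $\delta\to1$, the blocks can be given nearly equal weights. For patient players, the best unmediated constant therefore lies in $[2,4]$ on the real line, with the coin toss, and in $[2,2d/(d-1)]$ in dimension $d\ge2$.

### 3.5. Properties of the policy

**The economics.** Suppose the agent concedes $\lambda_t$ times the bias in period $t$. This costs him $w_t\lambda_t^2Kb^2$. He is repaid with information, which he can use only over the remaining weight $W_{t+1}$. The information must therefore be worth $w_t\lambda_t^2Kb^2/W_{t+1}$ per unit of weight, and it must be withheld until then. His total loss is the sum of these amounts.

Truth-telling requires $\sum_t w_t\lambda_t=1$. The cheapest schedule makes $\lambda_t$ proportional to $W_{t+1}$, because early concessions are the easiest to repay.

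**The path of concessions.** Every asymptotically optimal family of equilibria follows this schedule.

**Corollary 1.** *Along obedient and truthful outcomes with $L/b^2\to K/S$,*
$$\Big\langle g,\ \frac{x_t}{b}-\frac{W_{t+1}}{S}k\Big\rangle\to0$$
*for every $t$ and every bounded Lipschitz field $g$.*

*Proof.* Denote the displayed quantity by $Z_b$. Apply (3) with $\eta=b$, $g_t=k/S+\epsilon g$, and $g_i=k/S$ for $i\ne t$. By Proposition 2,
$$L/b^2\ge K/S+2\epsilon w_tZ_b-\epsilon^2w_t\langle g,g\rangle-o(1).$$
Using both signs of $\epsilon$ gives $\limsup|Z_b|\le|\epsilon|\langle g,g\rangle/2$. Let $\epsilon\to0$. ∎

Since $W_2>S$, the first action overshoots the principal's ideal on average. With discounting, $W_{t+1}/S=(1+\delta)\delta^{t-1}$. Under commitment, our policy asks only for the fraction $\delta^t$.

## 4. Final discussion

We conclude with the scope of the results. The constants in Theorem 1 are limits as $b\to0$, and we do not identify the best equilibrium for a large conflict.

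The order $b^2$, however, is not only asymptotic. The proof of Proposition 3 does not use the density, and its constants depend on the prior only through $\inf\bar c$. In the quadratic model, $\inf\bar c$ is the prior variance $\mathbb E|\theta-\mathbb E\theta|^2$. After rescaling, the policy therefore works whenever $b^2$ is below a fixed multiple of that variance. Otherwise babbling already has a loss of order $b^2$. Hence $L_{\rm med}(b)\le Cb^2$ for *every* bias and *every* prior with finite variance, where $C$ depends only on $d$ and the weights.

The main question left open is the exact constant without a mediator, outside the cases settled by Theorem 3. A decoy pools a type with distant types, and the principal would not choose this for herself. We do not know whether a long conversation can replace the decoy in a one-dimensional relationship with many decisions.

## Appendix A. Proofs

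### A.1. Mathematical preliminaries

For $b\le1$, the assumptions give, uniformly in $(a,\theta)$,
$$c\ge\tfrac\kappa2|x|^2,\qquad c^b\ge\tfrac12c-Cb^2,\qquad|c^b|\le C(|x|^2+b^2),\tag{9}$$
$$\partial_\theta c^b(a,\theta)=-Q_0(\theta)\big(x-bk(\theta)\big)+O(|x|^2+b^2).\tag{10}$$
Derivatives in $\theta$ are taken at fixed $a$. For $|x|\le1$, each of $\partial^2_{aa}c^b$, $\partial^2_{\theta\theta}c^b$ and $-\partial^2_{a\theta}c^b$ equals
$$Q_0(\theta)+O(|x|+b).\tag{11}$$

*Proof of (2).* Write $c=\frac12x^\top Q_0x+\chi(x,\theta)$, where $|\nabla_x\chi|\le C|x|^2$. Replacing $x$ by $x-\eta g(a)$ changes $\chi$ by at most $C|\eta|(|x|^2+\eta^2)$. It lowers the quadratic term by
$$\eta g(a)^\top Q_0x-\tfrac12\eta^2g(a)^\top Q_0g(a).$$
Replacing $g(a)$ by $g(\theta)$ in this expression changes it by at most $C(|\eta||x|^2+\eta^2|x|)$. Take expectations.

*Proof of (8).* A minimizer of $c^b(\cdot,\theta)$ has $c^b\le0$, hence $|x|\le Cb$. The first-order condition then gives $x=bk+O(b^2)$, and the minimum is $-b^2q(\theta)+O(b^3)$. Moreover, $x\cdot h(x,\theta)=k^\top Q_0x+O(|x|^2)$. These facts give the equality in (8). The inequality follows from (9) and $\min_ac^b\le0$.

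### A.2. Proposition 2

Let $\Theta'$ be a set of probability one on which the truthfulness inequalities hold and on which
$$A(\theta'):=\sum_t w_t\,\mathbb E[|a_t|^2\mid\theta']<\infty.$$
Put $\ell(\theta)=\inf_{\theta'\in\Theta'}J(\theta',\theta)$.

On any ball, $\ell$ is bounded above. By (9), the infimum can then be restricted to types with $A(\theta')$ below a constant. By (10), the corresponding functions $J(\theta',\cdot)$ are continuously differentiable, with gradients uniformly bounded on the ball. So $\ell$ is locally Lipschitz.

For $\theta\in\Theta'$, the function $J(\theta,\cdot)-\ell$ attains its minimum, zero, at $\theta$. Hence, for almost every $\theta\in\Theta$,
$$\nabla\ell(\theta)=\sum_t w_t\,\mathbb E[\partial_\theta c^b(a_t,\theta)\mid\theta].$$
Since $f$ is bounded below on the support of $\psi$, (9) gives
$$\Big|\int\psi\cdot\nabla\ell\,d\theta\Big|=\Big|\int\ell\,\operatorname{div}\psi\,d\theta\Big|\le C\,\mathbb E|\ell(\theta)|\le C(L+b^2).$$
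By (10), the first integral equals $-2\langle\psi/f,\bar x-bk\rangle+O(L+b^2)$. This proves (6).

If $L=O(b^2)$, then $\bar x/b-k$ is bounded in $L^2$, and (6) gives $\langle\psi/f,\bar x/b-k\rangle\to0$. The fields $\psi/f$ are dense in $L^2(F)$, because $f$ is positive and continuous. Hence $\langle k,\bar x/b-k\rangle\to0$. ∎

### A.3. Proposition 3

**Obedience.** We prove obedience and (7) for any uniformly bounded shifts that satisfy
$$\tfrac12X_t^\top Q_0(s)X_t\le B^2\lambda_t^2q(s)+\nu/2.\tag{12}$$

Since $|\partial_ac|\le C(1+c)$ and $\inf\bar c>0$, the function $\log\bar c$ is Lipschitz. The definition of $v_t$ gives $W_tv_t-W_{t+1}v_{t+1}=w_t(B^2\lambda_t^2q+\nu+v_t)$, and therefore
$$W_tv_t=\sum_{i=t}^{N-1}w_i\big(B^2\lambda_i^2q+\nu+v_i\big).\tag{13}$$

Let $r=\theta$. Once $r$ is disclosed, obeying gives the agent zero loss. Consider a period $t<N$ in which he has seen $(s,\xi)$ and no disclosure. His posterior is proportional to
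$$(1-\varepsilon_1)\,\mathrm{Dirac}_s+\mu_t(s)F.$$
We compute both continuation losses with this unnormalized measure.

If he obeys forever, his continuation loss is
$$\sum_{i=t}^{N-1}w_i\big[(1-\varepsilon_1)c(s+bX_i,s)+\mu_i(s)\bar c(s+bX_i)\big].$$
We have $\mu_i(s)\bar c(s+bX_i)=b^2v_i(s)+O(b^3)$. By (12) and (13), the loss is at most
$$b^2\big(W_tv_t(s)-w_{N-1}\nu/2\big)+Cb^3.\tag{14}$$

If he disobeys, he learns nothing more. His continuation loss is then at least
$$W_t\inf_a\big[(1-\varepsilon_1)c(a,s)+\mu_t(s)\bar c(a)\big]\ge W_t\inf_{y\ge0}\big[\tfrac\kappa4y^2+b^2v_t(s)(1-Cy)\big]\ge b^2W_tv_t(s)-Cb^4.$$
This exceeds (14) for small $b$, uniformly in $(s,\xi,t)$. So obeying is a best reply.

Integrating (14) at $t=1$ against $F(ds)$ gives $L\le b^2\,\mathbb E\,v_1(\theta)$. This is (7), because $\sum_{t<N}w_t\lambda_t^2/W_{t+1}=1/S_N$.

**Part (i).** Condition (12) holds. Histories without a decoy contribute $(1-\varepsilon_1)BKb$ to $\langle k,\bar x\rangle$. Decoys contribute $O(b^2)$, since $1+\mathbb E|s-\theta|\le C\bar c(s)$.

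**Part (ii).** Suppose the agent obeys. Up to a finite term that does not depend on $r$, the loss of type $\theta$ from reporting $r$ is
$$\tilde J(r,\theta)=\sum_{t=1}^N\pi_t\,\mathbb E_\xi\,c^b\big(r+bX_t(r,\xi),\theta\big),$$
where $X_N=0$ and
$$\pi_t=(1-\varepsilon_1)w_t\quad(t<N),\qquad\pi_N=W_N+\sum_{t<N}w_t(\varepsilon_1-\varepsilon_t).$$
As $b\to0$, $\pi$ tends to $\pi^0=(w_1,\dots,w_{N-1},W_N)$.

Choose $\sigma_0>0$ so small that $|X_t-\lambda_tk|\le2\sigma_0$ implies (12). For $t<N$, we look for shifts of the form
$$X_t(r,\xi)=\lambda_tk(r)+m(r)+\xi\sigma(r)\mathbf e,\qquad m(r)\in\mathbb R^d,\quad\sigma(r)\in\mathbb R.$$
Define
$$\Gamma(X,\theta,b)=\tfrac12X^\top Q(bX,\theta)X-X\cdot h(bX,\theta),$$
so that $c^b(a,\theta)=b^2\Gamma((a-\theta)/b,\theta,b)$. Define also
$$\ell_0(r)=\sum_{t<N}w_t\,\mathbb E_\xi\,\Gamma\big(\lambda_tk(r)+\xi\sigma_0\mathbf e,\,r,\,0\big).$$
This function and its derivatives are bounded.

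We require $\tilde J(r,\cdot)$ and $b^2\ell_0$ to have the same value and the same gradient at $r$. For each $r$, this is a system of $d+1$ equations in $(m,\sigma)$:
$$\sum_{t\le N}\pi_t\,\mathbb E_\xi\,\Gamma(X_t,r,b)=\ell_0(r),$$
$$\sum_{t\le N}\pi_t\,\mathbb E_\xi\,\big[\nabla_X\Gamma-b\nabla_\theta\Gamma\big](X_t,r,b)=-b\nabla\ell_0(r).$$

At $(b,\pi)=(0,\pi^0)$, we have $\nabla_X\Gamma=Q_0(X-k)$. Since $\sum_{t<N}w_t\lambda_t=1$, the second equation reads $(1-W_N)Q_0m=0$. Thus $(m,\sigma)=(0,\sigma_0)$ solves the system.

At this solution, the derivative of the first equation in $\sigma$ is $(1-W_N)\sigma_0\,\mathbf e^\top Q_0\mathbf e$. The Jacobian in $(m,\sigma)$ is therefore block triangular, and its inverse is bounded uniformly in $r$. The derivatives of the system are also bounded uniformly in $r$ near this solution.

The implicit function theorem thus applies on a neighborhood that does not depend on $r$. For small $b$ it gives continuous solutions $(m(r),\sigma(r))$, which converge uniformly to $(0,\sigma_0)$ as $b\to0$. In particular, (12) holds.

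It remains to rule out all misreports. Fix $r$ and let $D(\theta)=\tilde J(r,\theta)-b^2\ell_0(\theta)$. By construction, $D(r)=0$ and $\nabla D(r)=0$. By (11), there is $\rho>0$, independent of $r$ and of small $b$, such that $D$ is convex on $\{|\theta-r|\le\rho\}$. So $D\ge0$ on this ball. Outside it, (9) gives $D\ge\pi_N\kappa\rho^2/4-Cb^2>0$. Therefore
$$\tilde J(r,\theta)\ge b^2\ell_0(\theta)=\tilde J(\theta,\theta)\quad\text{for all }r,\theta.\qquad∎$$

### A.4. Theorem 2

In this proof and the next, an unused message is read as a used one. After a deviation by the agent, the principal babbles and the agent plays a static best reply to his current belief forever. This continuation is an equilibrium. A principal who has lied continues with a best reply. It therefore suffices to check that the principal's complete plan is optimal and that the agent obeys on path.

The lower bound follows from Theorem 1. For the upper bound, put $w=w_1$, fix a small $\rho\in(0,1/10)$, and let $\eta=1/n$. For $u\in[-\rho,\rho]^{2n}$, define $2n$ action paths. Path $j$ plays
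$$\alpha_j=(\lceil j/2\rceil-\tfrac12)\eta\ \text{ in period 1},\qquad y_j=(\tfrac j2-\tfrac14+u_j)\eta\ \text{ afterwards}.$$
The sequence $(\alpha_j)$ is nondecreasing and $(y_j)$ is increasing.

**Cutoffs.** For $a$ and $\theta$ within $2\eta$ of a point $z$,
$$c^b(a,\theta)=\tfrac12Q_0(z)\eta^2\Big[\Big(\frac{a-\theta}{\eta}\Big)^2+O(\eta+b/\eta)\Big].\tag{15}$$
Let $\Delta_j=\frac12+u_{j+1}-u_j\in[0.3,0.7]$. At $\theta=(j/2+\zeta)\eta$, the normalized loss from path $j+1$ minus that from path $j$ is
$$-2w\zeta\,\mathbf 1\{j\text{ even}\}+(1-w)\Delta_j(u_j+u_{j+1}-2\zeta)+O(\eta+b/\eta).$$
By (11), $\partial^2_{a\theta}c^b<0$ near the diagonal. So the exact difference is strictly decreasing in $\theta$ on a neighborhood of $j\eta/2$ whose size does not depend on $\eta$ or $b$.

When $\eta$ and $b/\eta$ are small, the difference has a unique zero $z_j=(j/2+\zeta_j)\eta$ in that neighborhood. This zero is continuous in $u$, and
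$$\zeta_j=\gamma_j\frac{u_j+u_{j+1}}2+O(\eta+b/\eta).$$
Here $\gamma_j=1$ for odd $j$, while for even $j$
$$\gamma_j=\frac{(1-w)\Delta_j}{w+(1-w)\Delta_j}\le1-w.$$
Set $z_0=0$, $z_{2n}=1$ and $\zeta_0=\zeta_{2n}=0$. The cutoffs are increasing.

**A fixed point.** Consider the agent's static best reply to the event $\theta\in[z_{j-1},z_j]$. By (9) it lies within $O(\eta)$ of this interval, where his objective is strictly convex. It is therefore unique and continuous in $u$. By the first-order condition and the uniform continuity of $f$, it equals the midpoint plus $o(\eta)$, uniformly.

Write this best reply as $(j/2-1/4+u_j')\eta$. Then $u_j'=(\zeta_{j-1}+\zeta_j)/2+o(1)$. One of $j-1$ and $j$ is even, so
$$|u_j'|\le(1-w/2)\rho+o(1)+O(b/\eta).$$
Take $n=\lfloor1/(Mb)\rfloor$, with $M$ large given $\rho$. For small $b$, the map $u\mapsto u'$ sends the cube into itself. By Brouwer's theorem it has a fixed point, which we use from now on.

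**The equilibrium.** In period 1 the principal announces her cell $[z_{2i-2},z_{2i}]$, and the agent plays $\alpha_{2i}$. If he does so, in period 2 she announces her subinterval $[z_{j-1},z_j]$. He then plays $y_j$ forever, which is his static best reply.

A type in $[z_{j-1},z_j]$ prefers path $j$ to every path within a small fixed distance. This follows by chaining the comparisons of consecutive paths. More distant paths give her a loss bounded away from zero, whereas her own gives $O(\eta^2)$. So her plan is optimal.

Now consider the agent in period 1, with the normalization of (15). Obeying gives the loss $w/12+(1-w)/48+O(\rho)+o(1)$. Disobeying gives at least $1/12-O(\rho)-o(1)$. He obeys if $\rho$ was chosen small enough.

Finally, $L=O(\eta^2)=O(b^2)$. ∎

### A.5. Theorem 3

Let $\Omega_j=\sum_{i\ge j}\omega_i$ and $S'=\sum_j\omega_j\Omega_{j+1}=(1-\sum_j\omega_j^2)/2$. Fix $\nu>0$. It suffices to construct equilibria with $L\le(1+\nu+o(1))b^2/S'$.

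**Part (i).** Put $\beta_j=b\,\Omega_{j+1}/S'$, so that $\sum_j\omega_j\beta_j=b$ and $\beta_N=0$. For each $j<N$, tile the range of coordinate $j+1$ with intervals of a common length $\eta_j$. Take the smallest such length that satisfies
$$\eta_j^2/12\ge(1+\nu)\,\omega_j\beta_j^2/\Omega_{j+1}.$$
The ratio of the two sides tends to one as $b\to0$.

In period 1 the principal announces the intervals that contain $\theta_2,\dots,\theta_N$, and the exact values of all other coordinates. At the start of block $j+1$, if the agent has obeyed, she announces $\theta_{j+1}$.

In block $j$ the agent plays the announced $\theta_1$ plus $\beta_j$ in coordinate 1. In every other coordinate he plays the announced value if there is one, and otherwise the midpoint of the announced interval.

The principal's loss is additive across coordinates. In coordinate 1, the report $r$ costs her
$$\sum_j\omega_j(r+\beta_j-\theta_1-b)^2=(r-\theta_1)^2+\text{constant}.$$
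In every other coordinate, the truth gives first the nearest midpoint and then zero loss. So the truthful plan is optimal.

For the agent, put $v_j=\sum_{i=j}^{N-1}\eta_i^2/12$. Suppose first that his posterior is uniform on the remaining box. By backward induction,
$$\sum_{i\ge j}\omega_i(\beta_i^2+v_i)\le\Omega_jv_j.$$
Take a period in block $j<N$, and let $\omega'\le\omega_j$ be the weight that remains in the block. Obeying costs at most $\omega'(\beta_j^2+v_j)+\Omega_{j+1}v_{j+1}$. Disobeying costs at least $(\omega'+\Omega_{j+1})v_j$. The difference is at least $\nu\omega_j\beta_j^2$, which is a positive multiple of $b^2$.

The box has diameter $O(b)$ and $\log f$ is Lipschitz. So the true posterior density is within a factor $e^{\pm Cb}$ of the uniform one. This changes both losses by $O(b^3)$, and he still obeys. In block $N$ he knows the state and plays it. Finally,
$$L\le e^{Cb}v_1=(1+\nu+o(1))b^2/S'.$$

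**Part (ii).** Measure lengths in units of $b$. Put
$$w=\omega_1,\qquad\beta=1/w,\qquad p=\sqrt{\frac{1+\nu}{w(1-w)}}\ge2.$$

The principal first announces the lattice $\theta+2p\mathbb Z$. The coin then selects one of the two ways of splitting this lattice into pairs of neighbors, and she announces her pair. In block 1 the agent plays the midpoint of the pair plus $\beta$. If he obeys, she announces her point at the start of block 2, and he plays it from then on.

With equal posterior weights on the pair, the agent's flow loss in block 1 is $\beta^2+p^2$. After disobeying, his flow loss is at least $p^2$ forever. Since $w\beta^2<(1-w)p^2$, he strictly prefers to obey. The true weights are $1/2+O(b)$ uniformly, so he obeys for small $b$. In the original units,
$$L\le p^2b^2=(1+\nu)b^2/S'.$$

For the principal, suppose type $\theta$ ends up naming the lattice point $y=\theta+u$. Let $\sigma=1$ if $y$ is the lower member of its pair, and $\sigma=-1$ otherwise. Her loss is
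$$w(u+\sigma p+\beta-1)^2+(1-w)(u-1)^2=G_\sigma(u)+\text{constant},$$
where $G_\sigma(u)=u^2+2\sigma p(wu+1-w)$.

A complete plan selects a lattice, a choice $(u,\sigma)$ after heads, and a choice $(u',\sigma')$ after tails. The truthful plan has $u=u'=0$ and $\sigma'=-\sigma$, so that $G_\sigma(u)+G_{\sigma'}(u')=0$. In any plan, $u-u'$ is an integer multiple of $2p$.

If the multiple is even, then $\sigma'=-\sigma$, and $|u-u'|$ is zero or at least $4p$. Hence
$$G_\sigma(u)+G_{\sigma'}(u')\ge\tfrac12|u-u'|^2-2p|u-u'|\ge0.$$

If the multiple is odd, then $\sigma'=\sigma$ and $|u-u'|\ge2p$. With $m=(u+u')/2$,
$$G_\sigma(u)+G_\sigma(u')\ge2m^2+2p^2+4\sigma p(wm+1-w)\ge2p(1-w)\big(p(1+w)-2\big)\ge0.$$
So no plan does better than the truthful one. ∎
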